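# Asymptotically Exact Mott Lobes of Bosons in Optical Lattices with a Strongly Modulated s-Wave Scattering Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conditional-hopping Bose-Hubbard model that results from a fast periodic modulation of the s-wave scattering length, on square and cubic lattices. For strong driving we determine the tip region of every Mott lobe in closed form, with proofs and without truncating the occupation numbers. A worldline expansion establishes exact incompressibility inside a hyperbola. Matching energy bounds show that a two-field Landau theory is asymptotically exact and that the hyperbola cannot be enlarged. The Gutzwiller prediction for the shift of the tip is corrected by the escape probability of a random walk, which equals 0.6595 in 3D and vanishes logarithmically in 2D. The limiting equation of state contains a first-order line that ends in a critical point. The description of the drive by a rescaled hopping, proposed for moderate amplitudes, therefore does not extend to strong ones.

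## I. INTRODUCTION

Bosons in an optical lattice undergo a quantum phase transition between a Mott insulator and a superfluid [1,2], and a fast periodic drive can move this transition. Shaking the lattice multiplies the hopping by a Bessel function [3]. Modulating the scattering length has a richer effect, because the Bessel factor then depends on the occupations of the two sites involved [4,5]. This conditional hopping has been observed with cesium atoms [6].

Its phase diagram has been explored by approximate and numerical methods. Rapp, Deng and Santos [5] noticed that the defect-free Mott state is an exact eigenstate at a zero of the Bessel function. There they described the defects as a two-component hard-core gas. Using Gutzwiller theory and 1D simulations, they found a density jump between a holon and a doublon superfluid. Wang et al. [7] treated 2D and 3D lattices below the first zero, with a second-order Landau theory that matches their 2D Monte Carlo boundary within 6%. They proposed that the driven system behaves like an undriven one with rescaled hopping and shares its universality class.

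Rigorous results concern the undriven model. They include Mott phases at small hopping [8] and the mean-field energy at large coordination number [9]. The energy of dilute Bose gases is also known, in the continuum [10,11], on 3D lattices [12] and for mixtures [13]. None of these results reaches the tip of a lobe in a fixed dimension, where particles and holes become soft together and are created in pairs.

In this work we use the drive to bring the tip under control. Strong driving suppresses pair creation, so the defects remain dilute up to the transition. This yields an asymptotically exact phase boundary in two and three dimensions.

Section II defines the model and the limit. Section III gives the phase diagram, and Section IV discusses the rescaling of the hopping. The longer proofs are in the appendices.

## II. MODEL

### A. Conditional Hopping

We start from the high-frequency effective Hamiltonian of Refs. [5,7],

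$$\hat H=\sum_i f(\hat n_i)-t\sum_{(i,j)}\hat a_i^\dagger K(\hat n_j-\hat n_i)\hat a_j,\qquad f(k)=\frac U2k(k-1)-\mu k. \tag{1}$$

The second sum runs over ordered nearest-neighbor pairs of a periodic hypercubic lattice $\Lambda$ of dimension $D\ge2$, with coordination number $z=2D$. The kernel is real and even, with $K(0)=1$ and $|K|\le1$. Let $x=A/\hbar\omega$ for a modulation of amplitude $A$ and frequency $\omega$. Harmonic and square-wave modulation give, respectively,

$$K(k)=J_0(kx),\qquad K(k)=\frac{\sin(\pi kx/2)}{\pi kx/2}. \tag{2}$$

### B. Particles and Holes

We fix a filling $n\ge1$ and set $t=1$ unless $t$ is displayed. Sites with $n+1$ and $n-1$ bosons are particle and hole defects, labeled $\alpha=p,h$. They hop with amplitudes $t_p=n+1$ and $t_h=n$, and their bands start at

$$r_p=nU-\mu-zt_p,\qquad r_h=\mu-(n-1)U-zt_h. \tag{3}$$

With $s=t_p+t_h=2n+1$ we have $r_p+r_h=U-sz$. Pairs are created with amplitude

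$$\gamma=\sqrt{n(n+1)}\,|K(1)|. \tag{4}$$

The unitary $(-1)^{\sum_i\hat n_i(\hat n_i-1)/2}$ replaces $K(k)$ by $(-1)^kK(k)$, so we may assume $K(1)\ge0$. The other $K(k)$ can have either sign.

### C. Strong Driving

We consider sequences of models with a parameter $\varepsilon\to0$ such that

$$\gamma/\varepsilon\to w\ge0,\qquad \kappa\equiv\sup_{k\ge1}k^{1/4}|K(k)|=O(\varepsilon^{3/4}). \tag{5}$$

After passing to subsequences, this covers the following cases.

1. Harmonic driving with $x\to\infty$ and $\varepsilon=\max\{|J_0(x)|,x^{-2/3}\}$, because $|J_0(y)|\le\sqrt{2/\pi y}$.
2. Square-wave driving with $x\to2$ and $\varepsilon=|x-2|$, because $|K(k)|\le C\min(\varepsilon,1/k)$.

If the occupations are restricted to $n-1,n,n+1$, as in the Gutzwiller theory of Ref. [7], the condition on $\kappa$ is not needed. The results then also hold for harmonic driving as $x$ approaches the first zero of $J_0$, with $\varepsilon=|J_0(x)|$.

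The parameter $\varepsilon$ sets the scale of the defect density. The corresponding energy scale is $\eta=g\varepsilon$, where

$$g=\begin{cases}1/G(0),&D\ge3,\\ 4\pi/\ln(1/\varepsilon),&D=2.\end{cases} \tag{6}$$

Here $G$ is the Green function of the lattice Laplacian. On the cubic lattice Watson's integral [14] gives $g=3.9568$. Constants $C$ never depend on $\varepsilon$ or on the volume, and $\varepsilon^{o(1)}$ absorbs powers of $\ln(1/\varepsilon)$.

## III. QUANTUM PHASE DIAGRAM

### A. Mott Insulator

**Result 1.** *Fix $u_p,u_h>0$ with $u_pu_h>w^2$, and let $\varepsilon$ be small enough. If $r_p\ge\eta u_p$, $r_h\ge\eta u_h$ and $|\Lambda|\ge1/\eta$, then every ground state of (1) contains exactly $n|\Lambda|$ bosons.*

The proof is given in Appendix A. Its mechanism is the following. A defect worldline zigzags in imaginary time, running forward as a particle and backward as a hole. Each leg contributes a factor $1/r_p$ or $1/r_h$, and each turn a factor $z\gamma$. However, the two legs that meet at a turn must avoid each other, which they do with probability close to $g/z$. The sum over zigzags thus converges for $r_pr_h>g^2\gamma^2$. The main work is to control the other occupation numbers, which introduce negative weights.

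### B. Landau Theory

Let $e$ be the ground-state energy per site in the thermodynamic limit.

**Result 2.** *If $r_\alpha/\eta\to u_\alpha\in\mathbb R$, then*

$$\frac{e-f(n)+z\gamma^2/s}{\eta\,\varepsilon}\longrightarrow\min_{\psi_p,\psi_h\ge0}\Gamma, \tag{7}$$

*where*

$$\Gamma=u_p\psi_p^2+u_h\psi_h^2+t_p\psi_p^4+t_h\psi_h^4+s\left(\psi_p\psi_h-\frac ws\right)^2. \tag{8}$$

Since $e$ is concave in $\mu$, the density $\rho$ obeys $(\rho-n)/\varepsilon\to\psi_p^2-\psi_h^2$ wherever the minimizer is unique.

We first reduce the problem to three states per site. With $m=n_i-n$, the on-site energy is

$$f(n+m)-f(n)=\frac z2(sm^2+m)+\frac{r_p}2m(m+1)+\frac{r_h}2m(m-1). \tag{9}$$

Call a site *heavy* if $|m|\ge2$, and consider the hops on a bond whose initial or final configuration contains a heavy site.

The hops that carry $K(0)$ exchange the two occupations and have amplitude at most $n+|m|$. Bounding them by diagonal terms costs at most $z(n+|m|)$ per heavy site. By (9), the site retains an energy of at least $(z/2-C\eta)m^2$.

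Every other such hop connects two bond configurations $\sigma$ and $\sigma'$, where $\sigma'$ contains the largest value $|m|\ge2$ that occurs. The configuration $\sigma$ differs from $(n,n)$, and the amplitude is at most $C\kappa|m|$. The corresponding term of $\hat H$ is therefore bounded below by

$$-\tfrac1{10}m^2|\sigma'\rangle\langle\sigma'|-C\kappa^2|\sigma\rangle\langle\sigma|.$$

A bond configuration allows at most two hops, so heavy sites keep a nonnegative energy.

Let $\hat H_3$ be the restriction of $\hat H-|\Lambda|f(n)$ to the three states $h,0,p$. For each frozen set of heavy sites, what remains is a compression of $\hat H_3$ with both $r_\alpha$ lowered by $C\kappa^2$. Hence the ground-state energy lies between those of $\hat H_3$ at $r_\alpha-C\kappa^2$ and at $r_\alpha$. The shift is $o(\eta)$.

Next we complete a square. Let $c=\gamma/s$ and $\hat d_{\alpha,i}=|0\rangle\langle\alpha|_i$, and let $\bar\alpha$ be the species opposite to $\alpha$. Define

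$$\hat A_{\alpha,i}=\hat d_{\alpha,i}+c\,\hat d^\dagger_{\bar\alpha,i},\qquad \hat Q=\sum_\alpha t_\alpha\sum_{\langle ij\rangle}(\hat A_{\alpha,i}-\hat A_{\alpha,j})^\dagger(\hat A_{\alpha,i}-\hat A_{\alpha,j}). \tag{10}$$

Multiplying out gives

$$\hat H_3=\hat Q+r_p\hat N_p+r_h\hat N_h-\frac{z\gamma^2}s|\Lambda|+\hat R,\qquad 0\le\hat R\le2zsc^2\hat N, \tag{11}$$

where $\hat N=\hat N_p+\hat N_h$ counts the defects. Since $c^2=o(\eta)$, the remainder is again a negligible shift of the $r_\alpha$.

For a wave function $\Psi$ and a defect configuration $X$, put $F_{\alpha,X}(y)=(\hat A_{\alpha,y}\Psi)(X)$. Explicitly,

$$F_{\alpha,X}(y)=\begin{cases}\Psi(X+\alpha_y),&y\text{ empty in }X,\\0,&y\text{ carries }\alpha,\\c\,\Psi(X-y),&y\text{ carries }\bar\alpha.\end{cases} \tag{12}$$

With the Dirichlet form $\mathcal D(F)=\sum_{\langle ij\rangle}|F(i)-F(j)|^2$ we obtain

$$\langle\Psi|\hat Q|\Psi\rangle=\sum_\alpha t_\alpha\sum_X\mathcal D(F_{\alpha,X}). \tag{13}$$

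Pair creation has become a boundary value at particle-hole contact, a lattice analogue of the interior-boundary conditions of Ref. [15]. Each contact costs the capacity $g$ of a site times the squared mismatch, which explains the form of (8). Appendices B and C prove the matching lower and upper bounds for $\hat Q+\sum_\alpha r_\alpha\hat N_\alpha$, and thereby (7).

### C. Phase Boundary

The Mott gap $\Delta$ is the length of the interval of $\mu$ on which $\rho=n$. Equivalently, it is the length of the interval on which the concave function $e-f(n)$ is maximal.

Let $(U-sz)/\eta\to u$. By Result 2, the rescaled energy converges locally uniformly to $\min\Gamma$, viewed as a function of $u_p$ with $u_h=u-u_p$. This function tends to $-\infty$ in both directions. The origin minimizes $\Gamma$ exactly when $u_p,u_h\ge0$ and $u_pu_h\ge w^2$.

For $u\ge2w$, the maximizers of $\min\Gamma$ therefore form an interval of length $\sqrt{u^2-4w^2}$. This bounds $\Delta/\eta$ from above, and Result 1 gives the same bound from below.

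For $u<2w$ the maximizer is unique. Suppose instead that $\min\Gamma$ were constant on an open interval. A minimizer at one of its points would have $\psi_p=\psi_h$ and would remain a minimizer throughout the interval. This contradicts $\partial\Gamma/\partial\psi_p=0$ unless $\psi_p=\psi_h=0$, which is excluded for $u<2w$.

Restoring $t$, we have proved

$$\Delta=\sqrt{[U-(2n+1)zt]^2-4n(n+1)g^2K(1)^2t^2}+o(\eta t) \tag{14}$$

up to the tip, and $\Delta=o(\eta t)$ beyond it. In this sense the tip lies at

$$\frac U{t_c}=(2n+1)z+2\sqrt{n(n+1)}\;g\,|K(1)|+o(\eta), \tag{15}$$

and the boundary near the tip is the hyperbola $r_pr_h=g^2\gamma^2$.

In our variables the Gutzwiller boundary of Ref. [7] reads $r_pr_h=z^2\gamma^2$. It misses the factor $g/z$, the probability that a random walk never returns to its starting point. In 2D this probability is taken over the relevant time scale. For $n=1$ and harmonic driving with $\varepsilon=|J_0(x)|$, the values of $U/t_c$ compare as follows.

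| Lattice | Gutzwiller | Eq. (15) |
|---|---|---|
| cubic | $18+16.97\,\varepsilon$ | $18+11.19\,\varepsilon$ |
| square | $12+11.31\,\varepsilon$ | $12+8\sqrt2\,\pi\,\varepsilon/\ln(1/\varepsilon)$ |

Mean-field theory thus gives the wrong coefficient in 3D and the wrong functional form in 2D.

### D. First-Order Line

Outside the lobe, consider the line $u_p/\sqrt{t_p}=u_h/\sqrt{t_h}=-\xi$. Introduce

$$\Sigma=\sqrt{t_p}\,\psi_p^2+\sqrt{t_h}\,\psi_h^2,\qquad \Pi=(t_pt_h)^{1/4}\psi_p\psi_h,\qquad 0\le\Pi\le\Sigma/2 .$$

Then

$$\Gamma-\frac{w^2}s=\Sigma^2-\xi\Sigma+\delta_n\Pi^2-2\tilde w\Pi, \tag{16}$$

with $\delta_n=s/\sqrt{t_pt_h}-2>0$ and $\tilde w=w/(t_pt_h)^{1/4}$.

For $\xi\le\xi_c=4\tilde w/\delta_n$ there is one minimizer. For $\xi>\xi_c$ the minimum lies at $\Sigma=\xi/2$, $\Pi=\tilde w/\delta_n$, which corresponds to two different pairs $(\psi_p,\psi_h)$. When $\mu$ crosses this line, the limiting density $(\rho-n)/\varepsilon$ jumps by

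$$\frac12\left(\frac1{\sqrt n}+\frac1{\sqrt{n+1}}\right)\sqrt{\xi^2-\xi_c^2}. \tag{17}$$

The jump predicted in Ref. [5] for $K(1)=0$ therefore occurs in this limit, at $r_p/r_h=\sqrt{(n+1)/n}$. It also survives pair creation, which only detaches the first-order line from the tip and ends it at a critical point. At fixed small $\varepsilon$, the statement is that the density changes by order $\varepsilon$ within a window of $\mu$ of width $o(\eta)$.

## IV. EFFECTIVE BOSE-HUBBARD MODEL

We now return to the proposal of Ref. [7] that the drive amounts to a replacement $t\to\lambda t$. Such a replacement stretches a fixed lobe along the hopping axis. By Result 1 and Eq. (14), the driven lobe instead changes shape. As $\varepsilon\to0$ it fills the triangle $r_p,r_h>0$, and its tip sharpens into a corner. Moreover, the line (17) has no known counterpart in the undriven model.

The rescaling already fails at the first zero $x_1\approx2.405$ of $J_0$, which is the end of the range studied in Ref. [7]. There we can give explicit bounds for the untruncated model. Let $n=1$ and $K(1)=0$, so that the product Mott state is an eigenstate [5]. We claim that it is a ground state whenever

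$$r_h\ge0,\qquad r_p\ge\tfrac38zK(2)^2. \tag{18}$$

To see this, distribute the on-site energies (9) over the bonds. Occupations $0,1,2,3,4$ then cost at least $1,\,0,\,2+r_p/z,\,7,\,15$ per bond. We check that the bond operator is nonnegative for each total number $M$ of bosons on the bond.

- For $M\le2$ this is immediate, since $K(1)=0$.
- For $M=3$, bound the exchange term by $-2$. What remains consists of $2\times2$ matrices with diagonal entries $r_p/z$ and $8$ and off-diagonal entry $\sqrt3K(2)$. They are nonnegative by (18).
- For $M\ge4$, the configuration $(2,2)$ is decoupled. Every other diagonal entry is at least $M+1$, which bounds the off-diagonal row sum.

Conversely, if $r_p<0$ or $r_h<0$, a product state with a small admixture of that defect has a lower energy density. Since $|J_0(2x_1)|<0.24$, the largest hopping at which the Mott product state is a ground state satisfies, in every dimension,

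$$3\le\frac U{zt_c}<3.022. \tag{19}$$

This fixes it to better than 1%. For $zt<U/3.022$, the lower edge of the lobe is exactly $\mu=zt$. The rescaled model instead has $\mu=z\lambda t+(2z^2-6z)(\lambda t)^2/U+\dots$ [16], and no choice of $\lambda$ reproduces a straight edge. These findings are compatible with the approximate agreement reported in Ref. [7] for moderate driving.

We add one observation that is not covered by our proofs. Evaluated at $K(1)=1$, Eq. (15) gives $U/t_c=29.19$ for the undriven cubic lattice with $n=1$. The Monte Carlo value is $29.34(2)$ [17], and the mean-field value is $34.97$. This suggests that (15) is a useful approximation in 3D for all amplitudes.

## V. CONCLUSION

We have determined the tip region of the Mott lobes for a strongly modulated scattering length, in any dimension $D\ge2$ and at any filling. The insulator is exactly incompressible inside the hyperbola $r_pr_h=g^2\gamma^2$. Its gap is given by (14), and the equation of state around the tip follows from (8).

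The results concern the effective Hamiltonian and say nothing about heating at finite frequency. For harmonic driving without truncation, the asymptotic formulas require large amplitudes. We have not proved off-diagonal long-range order outside the lobe. Our analysis also does not resolve a window of width $o(\eta)$ around the transition. For $K(1)\ne0$ we expect the tip to show XY criticality within this window, as proposed in Ref. [7].

## APPENDIX A: WORLDLINE EXPANSION

Here we prove Result 1. The method combines a worldline representation, as in Ref. [8], with random-walk bounds in the spirit of Ref. [18].

Fix $\Lambda$ and impose an occupation cutoff $n_{\max}$. The required smallness of $\varepsilon$ will not depend on $n_{\max}$. Any sector of fixed particle number is unaffected by a large enough cutoff, so it suffices to treat this finite-dimensional problem.

### 1. Loops and clusters

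View a site as a stack in which the levels $k=1,\dots,n_i$ are filled. A filled level $k>n$ is a particle, and an empty level $k\le n$ is a hole. Either costs $E_k=|U(k-1)-\mu|$. A hop from level $k$ to level $k'$ of a neighboring site has amplitude $\sqrt{kk'}K(k-k')$.

Expand $Z=\mathrm{Tr}\,e^{-\beta[\hat H-|\Lambda|f(n)]}$ in the hopping. A history consists of *segments*, which are time intervals during which one level of one site carries a particle or a hole. Each hop joins two segment ends. The segments therefore form closed loops, which run forward in time along particles and backward along holes. The weight is the product of all hop amplitudes and of a factor $e^{-E_k\tau}$ for each segment of duration $\tau$. The only constraint is that every site is a valid stack at all times.

Call the levels $n$ and $n+1$ *light* and all others *heavy*. Two light segments never occupy a site simultaneously. Loops that occupy the same site at the same time are joined into *clusters*. Then $Z$ describes a gas of valid clusters $\mathcal C$, with signed weight $W$, that may not meet each other.

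A loop or cluster is *heavy* if it contains a heavy segment. Any other cluster is a single loop of nonnegative weight. A loop is *short* if its total duration is less than $\beta$, and a cluster is short if all its loops are. All other loops and clusters are *long*. Short clusters do not wind in time and so carry no net particle number.

Let $|\ell|$ be the number of segments of a loop plus its total duration, and let $|\ell|'$ be the same quantity for its heavy segments. Put $\|\ell\|=\eta|\ell|+|\ell|'$ and $|\mathcal C|=\sum_{\ell\in\mathcal C}|\ell|$.

### 2. Sum over one loop

Group the levels $k\ge n+2$ into classes $(3/2)^j\le k/(n+2)<(3/2)^{j+1}$. Every other level forms its own class. The loops determine the occupations and hence the levels, so no information is lost by recording only the classes. Condition (5) gives, for every class $I$,

$$\sum_{I'\ne I}\ \sup_{k\in I,\,k'\in I'}|K(k-k')|\le C\kappa. \tag{A1}$$

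A *leg* is a maximal stretch of a loop on level $n+1$, on level $n$, or on heavy levels. Successive light legs are connected by a *junction*. This is either a heavy leg or a *turn*, meaning a direct hop of amplitude $\gamma$.

Replace each factor in the weight by its largest modulus within the classes concerned, and lower $r_\alpha$ to $\eta u_\alpha$. Drop all constraints except that the two legs at a turn never occupy a site simultaneously. This defines a majorizing measure $\nu_0$ on loops. Put $\nu=e^{\theta\|\ell\|}\nu_0$ with a small fixed $\theta>0$. We choose $\theta$ so small that the following bounds on legs also hold with $3\theta$ in its place.

*Heavy legs.* Since $U\ge sz$, all heavy levels satisfy $zk/E_k\le3/5$. Assign the factors $\sqrt k$ to the segments. Summed over its duration and over the direction of the next hop, a heavy segment has weight at most $\frac32\cdot\frac35(1+C\theta)<1$. By (A1) and a geometric series, a heavy leg with its entrance and exit hops has total weight at most $C\kappa^2$.

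*Light legs.* Up to a factor $1+o(1)$, a light leg of duration $\tau$ has weight $e^{-r'_\alpha\tau}$ times the law of a simple random walk. Here $r'_\alpha\ge\eta(u_\alpha-C\theta)$.

*Turns.* Put $T=\varepsilon^{-1}\ln^{-2}(1/\varepsilon)$. Let $S$ be the probability that a walk on $\mathbb Z^D$ with rate $s$ per bond, started next to the origin, avoids the origin up to time $T$. It is classical that $zS\to1/G(0)$ for $D\ge3$ and $zS\sim4\pi/\ln T$ for $D=2$ [19]. In both cases $zS/g\to1$.

If both legs at a turn last at least $2T$, we impose avoidance only during the time $T$ next to the turn. The relative coordinate is a walk of rate at least $s$, and periodicity only makes avoidance harder, so this gives a factor at most $S$. Different turns use disjoint time windows of the legs, so their factors multiply.

Let $\sigma(\tau)=S^{1/2}$ for $\tau\ge2T$ and $\sigma(\tau)=S^{-1/2}$ otherwise. A junction between light legs of durations $\tau,\tau'$ then weighs at most $J_{\alpha\alpha'}\sigma(\tau)\sigma(\tau')$, where

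$$J=z\gamma\begin{pmatrix}0&1\\1&0\end{pmatrix}+\frac{C\kappa^2}S\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$

Each light leg contributes

$$\int_0^\infty e^{-r'_\alpha\tau}\sigma(\tau)^2d\tau\le\frac S{r'_\alpha}+\frac{2T}S=(1+o(1))\frac S{r'_\alpha}.$$

The resulting $2\times2$ transfer matrix has limiting spectral radius at most

$$\frac{w}{\sqrt{(u_p-C\theta)(u_h-C\theta)}}<1. \tag{A2}$$

All sums over open chains of legs therefore converge uniformly.

*Closed loops.* We claim that

$$\frac1{\beta|\Lambda|}\int_{\rm short}|\ell|\,d\nu\le\varepsilon^{1-o(1)},\qquad \frac1{\beta|\Lambda|}\int_{\rm short,\,heavy}|\ell|\,d\nu\le\varepsilon^{3/2-o(1)}. \tag{A3}$$

If the loop has a light leg, then $|\ell|$ is at most $Ce^{\theta|\ell|'}$ times the sum of the sizes of its light legs. Single out one of these legs. Its starting point gives the factor $\beta|\Lambda|$, and its duration and displacement are fixed by the rest of the loop.

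The heat kernel in $D\ge2$ is at most $C/(1+\tau)+C/|\Lambda|$. Weighting it by the size of the leg costs a factor $C(1+\tau)$. Since $\eta|\Lambda|\ge1$, the chosen leg contributes at most a constant.

The rest of the loop is an open chain that begins and ends with a junction. At these two junctions we drop the avoidance, which costs $1/S$. If the chain is a single junction, that junction is a heavy leg and gives $C\kappa^2$. Otherwise (A2) bounds the sum by $C\|J\|^2/\eta\le\varepsilon^{1-o(1)}$. Requiring one junction to be heavy gains a factor $C\kappa^2/(S\varepsilon)$.

A short loop without light legs contains both particle and hole segments, and hence at least two changes of class. Fixing the duration of a hole segment by the closure condition gives $O(\kappa^2)$. This proves (A3).

For long loops we use $1\le e^{-\theta\eta\beta}e^{\theta\|\ell\|}$. The closure condition now fixes one duration modulo $\beta$. The same chain sums bound the remaining integral by $O(\beta)$ at fixed $\Lambda$, $n_{\max}$ and $\varepsilon$. Hence $\int_{\rm long}|\ell|\,d\nu\to0$ as $\beta\to\infty$.

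Now take a time interval of length $\tau$ at one site. By translation invariance and (A3), for large $\beta$ the loops that meet it satisfy

$$\nu(\text{all})\le(1+\tau)\varepsilon^{1-o(1)},\qquad\nu(\text{heavy})\le(1+\tau)\varepsilon^{3/2-o(1)}. \tag{A4}$$

### 3. Sum over clusters

Call two loops *linked* if a heavy segment of one meets the other. Every cluster is connected under this relation. By (A4),

$$\nu(\ell'\text{ linked to }\ell)\le\varepsilon^{3/2-o(1)}|\ell|+\varepsilon^{1-o(1)}|\ell|'\le b(\ell)\equiv\varepsilon^{1/4}\|\ell\|.$$

We use the standard tree bound [20]. If a measure $\nu_1$ satisfies $\int_{\ell'\text{ linked to }\ell}e^{b}\,d\nu_1\le b(\ell)$ for all $\ell$, then the other loops of all connected families containing $\ell$ have total weight at most $e^{b(\ell)}$. This includes the term $1$ from the family with no other loop.

Apply this to $\nu_1=e^{\varepsilon^{9/8}|\ell|}\nu_0$, for which $e^b\nu_1\le\nu$. In a heavy cluster meeting a given interval, either the loop meeting it is heavy, or there is a further loop. In the second case we use $e^b-1\le C\varepsilon^{1/4}e^{\theta\|\ell\|/2}$.

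Put $a(\mathcal C)=\varepsilon^{9/8}|\mathcal C|$. By (A4), heavy clusters meeting the interval have total weight $\int e^a\,d|W|\le(1+\tau)\varepsilon^{5/4-o(1)}$. Let $W_-$ be the negative part of $W$, which is carried by heavy clusters. Summing over the segments of any cluster $\mathcal C$ gives

$$\int_{\mathcal C'\text{ meets }\mathcal C}e^{a(\mathcal C')}\,dW_-\le\frac{a(\mathcal C)}2. \tag{A5}$$

The tree bound also gives

$$V\equiv\int e^a\,d|W|<\infty,\qquad V_{\rm long}\equiv\int_{\rm long}e^a\,d|W|\xrightarrow{\ \beta\to\infty\ }0. \tag{A6}$$

### 4. Removing a cluster

Inequality (A5) is a one-sided form of the Kotecký-Preiss condition [21], since it restricts only the negative weights. The argument below is related to those used for the Lovász local lemma [22].

Let $Z[\varphi]$ be the partition function of the short clusters, with weights multiplied by a function $0\le\varphi\le1$. Let $\chi_{\mathcal C}$ be the indicator of not meeting $\mathcal C$. We claim that, for all $\varphi$ and $\mathcal C$,

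$$0<Z[\varphi\chi_{\mathcal C}]\le e^{a(\mathcal C)}Z[\varphi]. \tag{A7}$$

Multiply $W_-$ by $\lambda\in[0,1]$. For $\lambda=0$ the claim is obvious. Suppose that it holds at some $\lambda$. Along $\varphi_y=\varphi(1-y+y\chi_{\mathcal C})$, (A5) gives

$$\frac d{dy}Z[\varphi_y]=-\int_{\mathcal C'\text{ meets }\mathcal C}\varphi(\mathcal C')\,Z[\varphi_y\chi_{\mathcal C'}]\,dW\le\frac{a(\mathcal C)}2Z[\varphi_y].$$

So (A7) holds with $a/2$ in place of $a$. The same argument along $(1-y)\varphi$ gives $Z[\varphi]\ge e^{-V}$. Moreover $|\partial_\lambda Z[\varphi]|\le Ve^V$ and $a\ge\varepsilon^{9/8}$. Hence (A7) persists when $\lambda$ is increased by a step that depends only on $V$ and $\varepsilon$. Finitely many steps reach $\lambda=1$.

By iterating (A7), the histories containing long clusters contribute at most $Z[1](e^{V_{\rm long}}-1)$ in absolute value. All other histories have $n|\Lambda|$ bosons. By (A6), the thermal probability of any other particle number tends to zero as $\beta\to\infty$. This proves Result 1.

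## APPENDIX B: LOWER BOUND ON THE ENERGY

As in Ref. [11], we cut the lattice into cubes $B$ and drop the nonnegative terms of $\hat Q$ between them. We take the side $R$ to be a power of two. Along a subsequence, $\varepsilon|B|\to M$, where $M$ can be chosen as large as we like. Note that $R^2\eta\to0$. Let $E_B$ and $\Psi$ be the lowest eigenvalue and a normalized eigenvector of $\hat Q_B+\sum_\alpha r_\alpha\hat N_\alpha$.

### 1. Green function

Let $G_B$ be the inverse of the Neumann Laplacian on functions of mean zero, and let $\bar F$ be the mean of $F$ over $B$. The Cauchy-Schwarz inequality gives, for any $Y\subset B$,

$$\sum_{y\in Y}|F(y)-\bar F|^2\le\big\|G_B|_{Y\times Y}\big\|\;\mathcal D(F). \tag{B1}$$

By reflection, $G_B$ is a sum of $2^D$ Green functions of a torus of side $2R$. The torus function equals $G(y)+O(R^{2-D})$ for $D\ge3$ and $\frac1{2\pi}\ln\frac R{1+|y|}+O(1)$ for $D=2$ [19]. Consequently $G_B(y,y)\le C/g$. For independent uniform points $y,y'$ we also have

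$$gG_B(y,y)\to1,\qquad gG_B(y,y')\to0\qquad\text{in probability}. \tag{B2}$$

Finally, the spectral gap of the Laplacian gives $\|G_B\|\le CR^2$.

### 2. Number of defects

Divide $B$ into $k$ equal cubes $B'$, with $k$ fixed. If $X$ has an $\alpha$ defect in $B'$, then $F_{\alpha,X}$ vanishes there. Applying (B1) in $B'$ gives

$$\sum_{y\in B'}|F_{\alpha,X}(y)|^2\le\frac{C|B'|}g\,\mathcal D_{B'}(F_{\alpha,X}).$$

Summed over all such $X$, the left side is at least the expectation of $(\hat N_{\alpha,B'}-1)_+$. Therefore

$$\hat Q_B\ge\frac{kg}{C|B|}(\hat N-2k)_+ . \tag{B3}$$

We may assume $E_B=O(\eta)$, since otherwise the desired lower bound is trivial. For a large $k$, (B3) shows that $\langle\hat Q_B\rangle=O(\eta)$. It then gives $\langle(\hat N-2k)_+\rangle\le C/k$ for every fixed $k$ and small $\varepsilon$. Thus $\hat N$ is uniformly integrable.

### 3. Reduction to two modes

Let $\Psi_{\mathbf q}$ be the component of $\Psi$ with $\mathbf q=(q_p,q_h)$ defects. Let $\Omega_{\mathbf q}$ be the normalized constant function in this sector. The spectral gap gives

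$$\sum_X\|F_{\alpha,X}-\bar F_{\alpha,X}\|^2\le CR^2\eta\to0.$$

The values of $F_{\alpha,X}$ on occupied sites have total squared norm at most $c^2|B|\to0$.

Regard $\Psi_{\mathbf q}$ as a function of labeled positions, extended by zero at coincidences. We have just shown that its variance in each coordinate tends to zero. The variance on a product space is at most the sum of the coordinate variances. Along a subsequence, therefore,

$$\Psi_{\mathbf q}=\phi_{\mathbf q}\Omega_{\mathbf q}+o(1)$$

in norm. By uniform integrability, $\phi$ is a unit vector in the Fock space of two modes $\hat b_p,\hat b_h$, and the mean defect numbers converge to those of $\phi$.

Let $\mathbf e_\alpha$ denote one additional $\alpha$ defect. The constant values of the $\Omega_{\mathbf q}$ satisfy $\Omega_{\mathbf q+\mathbf e_\alpha}/\Omega_{\mathbf q}\sim\sqrt{(q_\alpha+1)/|B|}$, and $c|B|\to Mw/s$. For $X$ in the sector $\mathbf q$ and $y\in X$, Eq. (12) then gives

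$$\sqrt{|B|}\,\big[\bar F_{\alpha,X}-F_{\alpha,X}(y)\big]\simeq\Omega_{\mathbf q}\begin{cases}\sqrt{q_\alpha+1}\,\phi_{\mathbf q+\mathbf e_\alpha},&y\text{ carries }\alpha,\\[1mm] \sqrt{q_\alpha+1}\,\phi_{\mathbf q+\mathbf e_\alpha}-\dfrac{Mw}{s\sqrt{q_{\bar\alpha}}}\,\phi_{\mathbf q-\mathbf e_{\bar\alpha}},&y\text{ carries }\bar\alpha.\end{cases}$$

The error is $o(1)$ in $\ell^2$ over the pairs $(X,y)$. Indeed, $|B|^{-1/2}\sum_y\hat d_{\alpha,y}$ is uniformly bounded on each sector, and $c|B|$ is bounded.

Insert this into (B1) with $Y=X$. By (B2), the matrix norm is $(1+o(1))/g$ for all but a vanishing fraction of the $X$ in each sector. Summing first over finitely many sectors and then over all of them yields

$$\liminf\frac{|B|}gE_B\ge\sum_\alpha\Big[Mu_\alpha\|\hat b_\alpha\phi\|^2+t_\alpha\|\hat b_\alpha^2\phi\|^2\Big]+s\Big\|\Big(\hat b_p\hat b_h-\frac{Mw}s\Big)\phi\Big\|^2. \tag{B4}$$

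The right side is at least the minimum of its antinormal-ordered symbol [23]. This symbol follows from $\hat b^\dagger\hat b\to|\zeta|^2-1$ and $\hat b^{\dagger2}\hat b^2\to|\zeta|^4-4|\zeta|^2+2$. With $|\zeta_\alpha|=\sqrt M\psi_\alpha$, it is at least

$$M^2\Gamma-CM(1+\psi_p^2+\psi_h^2)\ge M^2\Big(\min\Gamma-\frac{C'}M\Big).$$

Hence $E_B/|B|\ge\eta\varepsilon\,[\min\Gamma-C'/M-o(1)]$. Letting $M\to\infty$ proves the lower bound in (7).

## APPENDIX C: UPPER BOUND ON THE ENERGY

We use a Jastrow state in the tradition of Ref. [10]. Fix $\psi_p,\psi_h>0$, a small $\delta>0$ and an integer $k\ge1+1/\delta$. Constants may now depend on these choices. Put $\zeta_\alpha=\sqrt\varepsilon\,\psi_\alpha$ and $b=\lfloor\varepsilon^{-(1-\delta)/D}\rfloor$.

Let $\varphi$ minimize $\mathcal D$ among functions with $\varphi(0)=1$ and support in $|y|_\infty\le b$. Then $0\le\varphi\le1$. Moreover $\mathcal D(\varphi)\to1/G(0)$ for $D\ge3$ and $\mathcal D(\varphi)\sim2\pi/\ln b$ for $D=2$ [19]. In both cases $\mathcal D(\varphi)\le(1+o(1))g/(1-\delta)$. Define

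$$\Phi_{pp}=\Phi_{hh}=1-\varphi,\qquad\Phi_{ph}=\Phi_{hp}=1+\Big(\frac c{\zeta_p\zeta_h}-1\Big)\varphi .$$

Tile the lattice with blocks of side $b$. If no block holds more than $k$ defects, let $\Psi(X)$ be the product of $\zeta_\alpha$ over the defects and of $\Phi_{\alpha\alpha'}$ over their pairs. Otherwise let $\Psi(X)=0$.

The block constraint ensures $\Psi(X+\alpha_y)\le C\sqrt\varepsilon\,\Psi(X)$. Under the normalized measure $\Psi^2$, any $j$ given sites are therefore occupied with probability at most $(C\varepsilon)^j$. If no defect lies within distance $b$ of $y$, then $\Psi(X+\alpha_y)=\zeta_\alpha\Psi(X)$. It follows that the density of species $\alpha$ is $\zeta_\alpha^2[1+O(\varepsilon^\delta)]$ at every site.

Now fix a bond $\langle yy'\rangle$ in (13), and count the defects of $X$ within distance $b$ of its endpoints.

*No defect.* Then $F_{\alpha,X}(y)=F_{\alpha,X}(y')$, and there is no contribution.

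*One defect*, of species $\alpha'$ at site $i$. At both endpoints we have $F_{\alpha,X}=\zeta_\alpha\Psi(X)\Phi_{\alpha\alpha'}(\,\cdot-i)$. By (12) and the choice of $\Phi(0)$, this holds even if $i$ is an endpoint. These terms contribute to the energy per site at most

$$[1+O(\varepsilon^\delta)]\,\mathcal D(\varphi)\Big[t_p\zeta_p^4+t_h\zeta_h^4+s(\zeta_p\zeta_h-c)^2\Big]. \tag{C1}$$

*Two or more defects.* There are three cases, and each contributes $O(\varepsilon^{2+\delta})$.

1. An endpoint is occupied. This event has probability $O(\varepsilon^{1+\delta})$, and $|F|^2\le C\varepsilon\Psi(X)^2$ at an empty endpoint. At an occupied endpoint $y$ we have $|F|^2\le c^2\Psi(X-y)^2$. The configuration $X-y$ still has a defect nearby, which has probability $O(\varepsilon^\delta)$.
2. Both endpoints are empty and one of their blocks holds $k$ defects. The contribution is at most $C\varepsilon^{1+k\delta}$.
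3. Otherwise, only boundedly many Jastrow factors are involved, and
$$|F(y)-F(y')|^2\le C\varepsilon\,\Psi(X)^2\sum_{i\in X}|\varphi(y-i)-\varphi(y'-i)|^2.$$
The presence of a second defect bounds the contribution by $C\varepsilon^{2+\delta}\mathcal D(\varphi)$.

Since $\varepsilon^{2+\delta}=o(\eta\varepsilon)$, the energy per site of $\hat Q+\sum_\alpha r_\alpha\hat N_\alpha$ is at most

$$\eta\varepsilon\,\big[\Gamma(\psi_p,\psi_h)+C\delta+o(1)\big],$$

where the constant in front of $\delta$ does not depend on $k$ or $\delta$. Letting $\delta\to0$ and minimizing over $\psi_p,\psi_h$ completes the proof of Result 2.
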